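\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigidity of superfluid vortex bundle reconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that two bundles of quantised vortices can reconnect and emerge as coiled bundles. We prove that this outcome is forced by the number of individual reconnections, whatever the equation of motion. If two straight bundles of $M$ lines exchange all their strands in $M$ reconnections, the least number possible, then every pair of outgoing strands is linked once, and the only braid which they can form is one full twist. With $k$ further reconnections, at least $M-2k$ strands still obey this law. The least number of reconnections which gives a uniform outgoing twist $\theta$ is $M+M(M-1)|1-\theta/2\pi|$, so an untwisted outcome costs $M^2$. For unequal bundles of $P\ge Q$ lines, minimal reconnection turns the thicker one by $Q/P$ of a turn. Conservation of helicity is not assumed, and would not suffice.
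\end{abstract}

\maketitle

Much of the vorticity of a turbulent flow is gathered into tubes, which change their connections when they collide. In a superfluid all vorticity is carried by thin lines of the same circulation $\kappa$. A strong tube must therefore be a bundle of many lines, and the reconnection of two tubes is a finite sequence of reconnections of single lines. These events can be counted, which raises a question with no counterpart in an ordinary fluid: how much does their number tell us about the result?

The subject of this letter is the collision of two bundles. Reconnections of single lines were built into the vortex filament model by Schwarz~\cite{Schwarz}, and were found in the nonlinear Schr\"odinger equation (NLSE) by Koplik and Levine~\cite{Koplik}. With these two models Alamri, Youd and Barenghi~\cite{AYB} collided perpendicular bundles of five to eleven lines. The bundles survived and their strands came out coiled; in the run described in detail, two bundles of seven lines separate after seven reconnections. Later simulations followed the helicity of closed bundles~\cite{bundles}. For magnetic flux tubes it is known that, in the simplest geometry, conservation of helicity converts a crossing into a total twist of one turn~\cite{flux}; the division of twist between the outgoing tubes is treated in Ref.~\cite{Wright}. Laing, Ricca and Sumners~\cite{LRS} showed that an antiparallel reconnection conserves helicity if it conserves twist. Such arguments need a conservation hypothesis, and they yield one number, which does not say how the strands are braided. Enciso and Peralta-Salas~\cite{EPS} proved that the NLSE can realise any sequence of reconnections, so no outcome is forbidden if their number is left free. Kauffman~\cite{Kauffman} used four-dimensional topology to find the least number of reconnections which unties a positive link. We adopt his point of view, and use it to determine not only the cost of a bundle reconnection but also its outcome.

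Our only assumption about the motion is that the oriented vortex lines sweep out a smooth oriented surface $W$ embedded in space--time, which we call their history. Reconnections are the saddle points of the time coordinate on $W$, and its minima and maxima are births and disappearances of small rings. In the filament model each cut and splice is such a saddle. In the NLSE, $W$ is the zero set of the wavefunction, with zero assumed to be a regular value. Any rings left at the final time which bound disjoint discs missing the other lines are shrunk to points and counted as disappearances. We then discard the components of $W$ which have no boundary. If $N$ reconnections and $r$ births and disappearances remain, the net number of reconnections is
\begin{equation}
n=N-r\le N .
\label{eq:n}
\end{equation}
When the lines are closed curves, $n=-\chi(W)$, where $\chi$ is the Euler characteristic. The shedding of a small ring, as seen in Ref.~\cite{AYB}, does not change $n$.

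We also need the usual notation for braids~\cite{Birman}. The generator $\sigma_i$ is a right-handed crossing of strands $i$ and $i+1$, and $e(\beta)$ is the signed number of crossings of the braid $\beta$. The right-handed full twist $\Delta^2$ on $M$ strands commutes with every braid and has $e=M(M-1)$. Inserting or deleting one letter $\sigma_i^{\pm1}$ in a braid word takes one reconnection.

We begin with the periodic geometry of Ref.~\cite{AYB}. The fluid has period $1$ in $x$ and $y$, and the vortices stay in the slab $|z|<1$; in a triply periodic box this means that no line reaches the top or bottom face. Initially there are $M$ straight lines along $+x$ in $z>0$ and $M$ straight lines along $+y$ in $z<0$, with arbitrary positions in the cross-sections. Seen from above, all $M^2$ crossings are right-handed. The opposite arrangement is the mirror image.

We call the exchange \emph{complete} if every final line winds the same positive number $m$ of times in $x$ and in $y$. Such a line counts as $m$ strands, and there are $M$ strands in all because reconnections preserve the total winding. For two lines with $m=1$, the linking number $Lk$ is the signed number of crossings, seen from above, at which the first passes over the second. The final lines form a \emph{bundle} if they lie in a tube whose axis winds once in $x$ and in $y$, and cross all its cross-sections transversally in the same direction. The tube may be bent or knotted in any way. The bundle is \emph{straight} if the tube can be deformed to one around a straight diagonal. In that case the strands, seen from above, define a braid $\beta$ up to conjugation.

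\medskip
\noindent\textbf{Theorem 1.} \emph{In every complete exchange $k=n-M$ is non-negative, and there is a set $S$ of at least $M-2k$ final lines, each with $m=1$, for which the following hold.}

\emph{(a) Any two lines of $S$ have $Lk=1$.}

\emph{(b) If the final lines form a bundle, the lines of $S$, taken by themselves, can be deformed inside the tube into parallel copies of its axis. In particular, if $N=M$ and the bundle is straight, then $\beta=\Delta^2$.}

\emph{(c) If the final lines form a straight bundle, then}
\begin{equation}
N\ \ge\ n\ \ge\ M+\bigl|e(\beta)-M(M-1)\bigr| .
\label{eq:count}
\end{equation}
\emph{Some history attains equality throughout whenever $\Delta^{-2}\beta$ can be written with crossings of one sign only.}
\medskip

Part (a) makes no assumption on the shape of the outgoing lines. It says that after a minimal exchange no strand can be pulled free of any other without a further reconnection. If the seven events reported in Ref.~\cite{AYB} are the only ones, and make a complete exchange within the slab, then all $21$ pairs of outgoing strands are linked once, in the same sense.

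Theorem 1 rests on a statement about links in the sphere $S^3$, regarded as the boundary of the ball $B^4$. We use two published results.

The first is Rudolph's slice-Bennequin inequality~\cite{Rudolph}, a consequence of a theorem of Kronheimer and Mrowka~\cite{KM}. If the ordinary closure of a $P$-strand braid $\gamma$ bounds a smoothly embedded oriented surface $F\subset B^4$ without closed components, then $\chi(F)\le P-e(\gamma)$.

The second is Stallings' theorem~\cite{Stallings}. For a group $G$ let $G_1=G$ and $G_{j+1}=[G,G_j]$. If a homomorphism $E\to G$ is an isomorphism on $H_1$ and is onto on $H_2$, then it induces isomorphisms $E/E_j\to G/G_j$ for all finite $j$.

\medskip
\noindent\textbf{Lemma.} \emph{Let the components of an oriented link $L\subset S^3$ carry positive integer weights with sum $P$. Let $L$ bound a smoothly embedded oriented surface $F\subset B^4$ without closed components, and put $k=P-\chi(F)$.}

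\emph{(i) We have $k\ge0$, and there is a set $S$ of at least $P-2k$ components of weight one which bound disjoint discs in $B^4$. Their mutual linking numbers vanish.}

\emph{(ii) Suppose that $L$ is a closed $P$-strand braid $\gamma$ in a solid torus $V$ of any knot type, and that the weights are the numbers of strands in the components. Measure $\gamma$ relative to the longitude of $V$ which has zero linking number with the axis. Then the strands of $S$ form the trivial braid.}

\emph{(iii) If in addition $V$ is unknotted, then $|e(\gamma)|\le k$.}
\medskip

\noindent\emph{Proof.} Let $F_i$ be a component of $F$, let $m_i\ge1$ be the total weight of its boundary, and put $k_i=m_i-\chi(F_i)$, so that $\sum k_i=k$. Since $\chi(F_i)\le1$, we have $k_i\ge m_i-1\ge0$. If $k_i=0$, then $m_i=1$ and $F_i$ is a disc. If $k_i\ge1$, then $m_i\le k_i+1\le2k_i$. The components with $k_i\ge1$ therefore carry total weight at most $2k$. Let $S$ consist of the boundaries of the other components. The linking number of two of these curves is the intersection number of their discs, which is zero. This proves (i).

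For (ii), assume $s=|S|\ge1$. Let $\gamma_S$ be the braid formed by $S$, let $D$ be the union of the $s$ discs, and let $Y=B^4\setminus D$. For $i\ge1$, the exact sequence of the pair and the Thom isomorphism give
\[
H_i(Y)\cong H_{i+1}(B^4,Y)\cong H_{i-1}(D).
\]
Thus $H_1(Y)$ is free abelian on the $s$ meridians, and $H_2(Y)=0$. The group $G=\pi_1(Y)$ has $H_2(G)=0$, because $H_2(G)$ is a quotient of $H_2(Y)$.

A cross-section of $V$, punctured by the strands of $S$, has a free fundamental group $E$ of rank $s$; we take the base point on $\partial V$. The punctures lie on different components of $S$, so $E\to G$ is an isomorphism on $H_1$. By Stallings' theorem,
\begin{equation}
E/E_j\cong G/G_j\qquad\text{for all } j .
\label{eq:stallings}
\end{equation}
The braid acts on $E$ by Artin's automorphism. Since $V\setminus S$ is the mapping torus of this action, the longitude $\lambda$ satisfies
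\begin{equation}
\lambda^{-1}u\lambda=\gamma_S(u),\qquad u\in E,
\label{eq:monodromy}
\end{equation}
in $\pi_1(V\setminus S)$, and hence in $G$.

Now $\lambda$ also represents an element of the knot group $K=\pi_1(S^3\setminus\mathrm{int}\,V)$, which maps to $G$. It lies in $K_2$ because its linking number with the axis is zero. The group $K_2/K_3$ is a quotient of the exterior square of $K/K_2\cong\mathbb Z$, so it vanishes, and therefore $K_j=K_2$ for all $j\ge2$. It follows that the image of $\lambda$ lies in every $G_j$.

By Eqs.~(\ref{eq:stallings}) and (\ref{eq:monodromy}), $\gamma_S(u)u^{-1}$ lies in every $E_j$. In a free group these subgroups have trivial intersection~\cite{MKS}, so $\gamma_S(u)=u$ for all $u$. Artin's action is faithful~\cite{Birman}, so $\gamma_S=1$.

For (iii), Rudolph's inequality applied to $L$ and to its mirror image gives $\chi(F)\le P-|e(\gamma)|$. $\square$
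\medskip

The method used for (ii) goes back to Stallings and Casson~\cite{Stallings,Casson}. For an unknotted tube it is the known argument that concordance distinguishes pure braids; see Ref.~\cite{KLW}. The observation about $\lambda$ is what allows the outgoing tube to have any shape.

\medskip
\noindent\emph{Proof of Theorem 1.} Embed the slab in $S^3\subset\mathbb C^2$ by
\begin{equation}
(x,y,z)\longmapsto\Bigl(\sqrt{\tfrac{1-z}{2}}\;e^{2\pi ix},\ \sqrt{\tfrac{1+z}{2}}\;e^{2\pi iy}\Bigr),
\label{eq:embed}
\end{equation}
and orient $S^3$ so that this map preserves orientation. The $x$-lines become meridians of the solid torus on the side $z>0$, and the $y$-lines become meridians of the solid torus on the side $z<0$. The initial state is therefore a trivial link of $2M$ components.

Regard $S^3\times[\text{initial time},\text{final time}]$ as the outer collar of $B^4$, and cap the initial link by $2M$ disjoint discs in the inner ball. Together with $W$ they form a surface $F$ which is bounded by the final link and has
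\begin{equation}
\chi(F)=2M-n=M-k .
\label{eq:chi}
\end{equation}
The initial and final boundaries of any component of $W$ have the same total winding in the slab. A non-empty set of initial lines has non-zero total winding, so every component which contains an initial line reaches the final time. Hence $F$ has no closed components. The Lemma applies with $P=M$ and weights $m$, and gives $k\ge0$ and the set $S$.

It remains to compare linking in the slab with the linking number $lk$ in $S^3$. When one curve lies entirely above another, $lk$ depends only on their windings, and does so bilinearly. It vanishes if the upper curve is an $x$-line or the lower curve is a $y$-line, because that curve then bounds a disc which misses the other. A $y$-line above an $x$-line is obtained from an $x$-line above a $y$-line by reversing one right-handed crossing, so it has $lk=-1$. Two diagonal curves, one above the other, therefore have $lk=-1$.

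Take any two disjoint curves with $m=1$, and push the first beneath the second. This reverses exactly the crossings counted by $Lk$, and each reversal lowers $lk$ by the sign of the crossing. Thus
\begin{equation}
lk=Lk-1 .
\label{eq:lk}
\end{equation}
Part (a) follows from (i) and Eq.~(\ref{eq:lk}), and the first statement of (b) follows from (ii).

A straight diagonal becomes a $(1,1)$ curve on a standard torus in $S^3$, which is unknotted. By Eq.~(\ref{eq:lk}), its horizontal push-off has $lk=-1$ with it. Relative to the longitude of the Lemma, the braid of a straight bundle is therefore $\gamma=\Delta^{-2}\beta$. If $N=M$, then $k=0$ and (ii) gives $\beta=\Delta^2$. In general (iii) gives Eq.~(\ref{eq:count}).

To attain the bound, view the initial crossings as an $M\times M$ array, with the $x$-lines numbered by increasing $y$ and the $y$-lines by increasing $x$. Reconnect the $i$th $x$-line with the $(M+1-i)$th $y$-line at their crossing, for each $i$. This cuts the array into two triangles, each a half twist. They lie one after the other along a straight bundle, whose braid is $\Delta^2$. If $\Delta^{-2}\beta$ is a word with letters of one sign, inserting these letters takes $|e(\beta)-M(M-1)|$ more reconnections. $\square$
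\medskip

The theorem gives the exact price of any uniform twist. Suppose that the outgoing cross-section turns rigidly through an angle $\theta$ in one period, this rotation being a symmetry of the pattern of vortices. Every pair of strands turns through $\theta$, so $e(\beta)=M(M-1)\theta/2\pi$. The braid $\Delta^{-2}\beta$ is the rotation through $\theta-2\pi$, whose crossings all have one sign. The least number of reconnections is thus
\begin{equation}
N_{\min}(\theta)=M+M(M-1)\left|1-\frac{\theta}{2\pi}\right| .
\label{eq:theta}
\end{equation}
For the centred hexagon of Ref.~\cite{AYB}, one full turn costs $7$ reconnections, each $60^\circ$ more or less costs another $7$, and an untwisted bundle costs $49$. The number $M-2k$ in the theorem is also sharp: the braid $\Delta^2\sigma_1\sigma_3\cdots\sigma_{2k-1}$ is reached in $M+k$ reconnections and has exactly $M-2k$ lines with $m=1$.

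After a minimal exchange the mutual helicity of the outgoing lines is $\kappa^2\sum_{i\ne j}Lk_{ij}=\kappa^2M(M-1)$. For large $M$ this agrees with the classical value $(M\kappa)^2$ of a tube twisted once~\cite{flux}, but here it is derived from the count alone. Helicity could not give part (b). To see this, let $M$ be a multiple of $3$, and follow $\Delta^2$ by the Borromean braid $(\sigma_1\sigma_2^{-1})^3$ on each of $M/3$ consecutive triples of strands. Every pairwise linking number is unchanged. But $S$ must omit a strand of each triple, so this outcome needs at least $7M/6$ reconnections.

The coiling which follows a minimal exchange cannot be small. Let the strands of a straight tube have positions $w_i\in\mathbb C$ in its plane cross-sections, always at least $d$ apart, and let $M\ge2$. By (a), each difference $w_i-w_j$ winds once in a period. Comparing winding with length, as is done for braided magnetic fields~\cite{Berger}, we get
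\[
\pi M(M-1)\le\sum_{i<j}\oint\frac{|dw_i-dw_j|}{|w_i-w_j|}\le\sum_i\oint|dw_i|\sum_{j\ne i}\frac1{|w_i-w_j|}.
\]
If the $l$th nearest neighbour of $w_i$ is at distance $\rho_l$, then $l+1$ disjoint discs of radius $d/2$ fit in a disc of radius $\rho_l+d/2\le3\rho_l/2$. Hence $\rho_l\ge d\sqrt{l+1}/3$, and the inner sum is at most $6(\sqrt M-1)/d$. The mean sideways path of a strand therefore satisfies
\begin{equation}
\frac1M\sum_i\oint|dw_i|\ \ge\ \frac{\pi}{6}\,d\,\bigl(\sqrt M+1\bigr),
\label{eq:coil}
\end{equation}
which is of the order of the radius of a closely packed bundle.

To show that rigidity needs neither periodicity nor bundles of equal size, we next consider a collision inside a cylinder. The lines enter through the base and leave through the top at fixed points, and do not touch the side. Braid words are read upwards, $\alpha\oplus\beta$ denotes two braids placed side by side, and $1_Q$ is the trivial braid on $Q$ strands. Initially a bundle of $P$ strands passes over a bundle of $Q\le P$ strands, which is the braid
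\begin{equation}
X=X_{P,Q}=\prod_{j=0}^{Q-1}\bigl(\sigma_{P+j}\,\sigma_{P+j-1}\cdots\sigma_{1+j}\bigr),
\label{eq:X}
\end{equation}
with the factors in order of increasing $j$. Braids $a$ and $b$ on the two bundles slide through the crossing:
\begin{equation}
(a\oplus b)X=X(b\oplus a).
\label{eq:slide}
\end{equation}
We look at final states of the form
\begin{equation}
(\alpha\oplus1_Q)(1_Q\oplus\alpha'),
\label{eq:final}
\end{equation}
where $\alpha$ and $\alpha'$ are arbitrary $P$-strand braids. Here the thick bundle enters with braiding $\alpha$, gives $Q$ strands to the exit of the thin bundle, takes up the $Q$ strands which enter with the thin bundle, and leaves with braiding $\alpha'$. For $P=Q$ this is a pair of separate bundles $\alpha\oplus\alpha'$. Let $\delta=\sigma_{P-1}\cdots\sigma_1$. This braid turns a ring of $P$ strands by $1/P$ of a turn, and $\delta^P=\Delta^2$.

\medskip
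\noindent\textbf{Theorem 2.} \emph{Every history from (\ref{eq:X}) to (\ref{eq:final}) satisfies}
\begin{equation}
N\ \ge\ n\ \ge\ Q+\bigl|e(\alpha)+e(\alpha')-Q(P-1)\bigr| ,
\label{eq:count2}
\end{equation}
\emph{and $\delta^{-Q}\alpha'\alpha$ becomes trivial when at most $2(n-Q)$ of its strands are deleted. The final state can be reached with $Q$ reconnections if and only if}
\begin{equation}
\alpha'\alpha=\delta^{Q}.
\label{eq:rule}
\end{equation}
\emph{If $\alpha'\alpha=\delta^{l}$ for an integer $l$, the least number of reconnections is $Q+(P-1)|l-Q|$.}
\medskip

\noindent\emph{Proof.} Attach a motionless copy of $X^{-1}$ above the cylinder, and close the $P+Q$ strands with motionless arcs as for an ordinary closed braid. The initial state becomes a trivial link of $P+Q$ components. Capping it as before gives a surface $F$ with $\chi(F)=P+Q-n$. Each initial circle contains a motionless arc which persists to the final time, so $F$ has no closed components.

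By Eq.~(\ref{eq:slide}) and conjugation, the final link is the closure of $(g\oplus1_Q)X_{P,Q}^{-1}$ with $g=\alpha'\alpha$. The last generator $\sigma_{P+Q-1}$ occurs exactly once in this word. A Markov move~\cite{Birman} removes it, together with the last strand, without changing the link. What remains is
\[
(g\oplus1_{Q-1})(1_{Q-1}\oplus\delta^{-1})X_{P,Q-1}^{-1}
=(g\oplus1_{Q-1})X_{P,Q-1}^{-1}(\delta^{-1}\oplus1_{Q-1}),
\]
which is conjugate to $(\delta^{-1}g\oplus1_{Q-1})X_{P,Q-1}^{-1}$. After $Q$ such steps we find that the final link is the closure of the $P$-strand braid $\gamma=\delta^{-Q}\alpha'\alpha$.

Apply the Lemma to this closed braid, with $k=P-\chi(F)=n-Q$. Since $e(\delta)=P-1$, part (iii) gives Eq.~(\ref{eq:count2}). Part (ii) gives the statement about deleted strands. If $N=Q$, then $k=0$ and Eq.~(\ref{eq:rule}) follows.

For the converse, note that each of the $Q$ factors in Eq.~(\ref{eq:X}) contains $\sigma_P$ exactly once, because $Q\le P$. Delete these $Q$ letters. The first $P$ strands no longer cross the last $Q$, so the result has the form (\ref{eq:final}) with some pair $(\alpha_0,\alpha_0')$. By what we have just proved, $\alpha_0'\alpha_0=\delta^Q$.

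For any $P$-strand braid $h$ we can first deform $X$ into $(h\oplus1_Q)X(1_Q\oplus h^{-1})$. The same deletions then give the pair $(h\alpha_0,\alpha_0'h^{-1})$, and every solution of Eq.~(\ref{eq:rule}) has this form. Finally, if $\alpha'\alpha=\delta^l$, we first reach the pair $(\alpha,\delta^Q\alpha^{-1})$ and then insert the $(P-1)|l-Q|$ letters of $\delta^{l-Q}$. This attains the bound (\ref{eq:count2}). $\square$
\medskip

Theorem 2 also covers incoming bundles with arbitrary braiding. If the initial state is $(a\oplus b)X$, attach a motionless copy of $(a\oplus b)^{-1}$ below the cylinder. This reduces the problem to the previous one, with $\alpha$ replaced by $a^{-1}\alpha$ and $\alpha'$ replaced by $(1_{P-Q}\oplus b)^{-1}\alpha'$. The condition for a minimal reconnection becomes
\begin{equation}
\alpha'a^{-1}\alpha=(1_{P-Q}\oplus b)\,\delta^Q .
\end{equation}
For example, equal bundles which enter with $p$ and $q$ full turns leave with $\alpha'\alpha=\Delta^{2(p+q+1)}$.

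Temperature enters nowhere in these arguments, since mutual friction changes the velocity of the lines but not the nature of a reconnection. The bundles computed at $T=1.65~\mathrm K$ in Ref.~\cite{AYB} are smoother than those at $T=0$. Nevertheless, a complete minimal exchange leaves the same linking at both temperatures, and friction cannot then straighten the strands with fewer than $M(M-1)$ further reconnections. The optimal pathways are also compatible with the NLSE. By Theorem 1.1 of Ref.~\cite{EPS}, any generic history of closed lines in $\mathbb R^3$ occurs, after a small deformation and a rescaling, as a union of components of the zero set of a smooth finite-energy solution. This applies to the closed-up versions of the pathways constructed above, although other vortices may be present in such a solution.

Our results are constraints on every history, and they do not predict which history a given initial condition will follow. In particular, we have not proved that colliding bundles complete their exchange, nor derived the $30$--$40\%$ growth of length reported in Ref.~\cite{AYB}. Lines whose ends slide on a wall, as with reflective boundary conditions, can lose twist through their ends and are not covered.

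In conclusion, the survival and the coiling of reconnecting bundles, first observed in particular simulations, are topological necessities whenever the exchange is economical. For any number of strands, a minimal exchange leaves every pair linked and admits a single braid, and each additional reconnection can exempt at most two strands from this rule. Removing the coil raises the number of reconnections from $M$ to $M^2$.

\end{document}
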